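\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Acal}{\mathcal{A}}

\begin{document}
\title{\bf A graph minor theorem for periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every finitely generated virtually free group $\Gamma$, the connected locally finite graphs on which $\Gamma$ acts with finite stabilisers and finitely many orbits are well-quasi-ordered by minors. If $\Gamma$ is infinite, these graphs have no common bound on their tree-width or on the degrees of their ends.

This settles a case of Thomas' conjecture on countable graphs that is covered neither by the Graph Minor Theorem nor by Thomas' theorem on bounded tree-width. It implies that the two-ended quasi-transitive graphs are well-quasi-ordered.
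\end{abstract}

\section{Introduction}

An invariant tree-decomposition describes a highly symmetric infinite graph by a finite amount of data. Carmesin, Hamann and Miraftab~\cite{CHM} constructed such decompositions that distinguish ends efficiently, and these underlie the structure theory of quasi-transitive graphs in \cite{HLMR,EGL}. Can they also be used to compare two graphs, that is, to find one as a minor of the other?

\medskip

The main open problem on minors of infinite graphs is the conjecture of Thomas~\cite{Th89} that the countable graphs are \emph{well-quasi-ordered}: in every sequence $G_1,G_2,\ldots$ of them, some $G_i$ is a minor of a later $G_j$. For finite graphs this is the Graph Minor Theorem of Robertson and Seymour~\cite{GM20}. Nash-Williams~\cite{NW} proved it for trees, and Thomas~\cite{Th89} for graphs of tree-width at most $k$, for each fixed~$k$. It fails for uncountable graphs~\cite{Th88}.

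Little is known for infinite graphs once the common bound on the tree-width is dropped. Georgakopoulos~\cite{Geo} showed that the rayless case is equivalent to the open problem of whether the finite graphs are better-quasi-ordered. Even the case of graphs whose components are all finite is open~\cite{AJKP}.

\medskip

We remove the bound in the presence of symmetry. Call a graph \emph{$\Gamma$-periodic} if it is connected and locally finite and the group $\Gamma$ acts on it with finite vertex stabilisers and finitely many vertex orbits. The Cayley graphs of $\Gamma$ are examples, as are the regular covers of finite graphs with deck group~$\Gamma$. Our main result is the following.

\begin{thm}\label{main}
Let $\Gamma$ be a finitely generated virtually free group. In every sequence $G_1,G_2,\ldots$ of $\Gamma$-periodic graphs there are $i<j$ such that $G_i$ is a minor of $G_j$. The branch sets can be chosen finite.
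\end{thm}

For the trivial group this is the Graph Minor Theorem for connected graphs; a labelled form of that theorem is an ingredient of our proof. The case $\Gamma=\mathbb Z$ has the following consequence.

\begin{coro}\label{two}
The connected, locally finite, quasi-transitive graphs with two ends are well-quasi-ordered by minors.
\end{coro}

Theorem~\ref{main} also shows that the classes of finite minors of $\Gamma$-periodic graphs are well-quasi-ordered by inclusion. For arbitrary minor-closed classes this is open~\cite{Geo}.

\medskip

One might hope to prove Theorem~\ref{main} by applying the Graph Minor Theorem to fundamental domains and repeating the resulting model. The obstacle is the gluing. Consecutive copies meet in separators of unbounded size, and the Graph Minor Theorem does not control which separator vertex goes where. So the paths leaving one copy may arrive at the next in any of $\lambda!$ orders, with $\lambda$ unbounded.

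Our key auxiliary result, Proposition~\ref{bounded}, bounds the number of orders that matter by a constant independent of~$\lambda$. Roughly, either the larger graph can permute the paths at will, or it is so rigid that the connections between the paths nearly determine their order. Given this bound, a model of one finite piece with boundedly many labels contains enough information to assemble a model of the whole graph.

We do not prove Thomas' conjecture, nor its restriction to all quasi-transitive graphs. Our argument needs the group to be fixed; see Remark~\ref{rank}.

\medskip

Section~\ref{sec_TD} derives from \cite{CHM,HLMR} the tree-decompositions that we need. Section~\ref{sec_B} sorts families of double rays into classes, and Section~\ref{sec_C} bounds the number of relevant classes. Both build on ideas of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen~\cite{Ubi}. Section~\ref{sec_P} glues models of parts together, and Section~\ref{sec_M} proves the main theorem. We close with some remarks.

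\section{Tree-decompositions}\label{sec_TD}

We follow the terminology of~\cite{Die} and write $[n]=\{1,\ldots,n\}$. A \emph{model} of $G$ in $G'$ is a family $(X_v)_{v\in V(G)}$ of disjoint non-empty connected vertex sets of $G'$, the \emph{branch sets}, such that some edge joins $X_v$ to $X_w$ whenever $vw\in E(G)$. The graph $G$ is a \emph{minor} of $G'$ if such a model exists.

\begin{thm}[Robertson and Seymour {\cite[1.7]{GM23}}]\label{RS}
Let $Q$ be a well-quasi-order, and let $D_1,D_2,\ldots$ be finite graphs with maps $\ell_j\colon V(D_j)\to Q$. Then there are $i<j$ and a model $(X_v)$ of $D_i$ in $D_j$ such that every $X_v$ contains a vertex $w$ with $\ell_i(v)\le\ell_j(w)$.
\end{thm}

Consider a tree-decomposition of $G$ with parts $V_t$. The \emph{adhesion set} of a tree edge $e=st$ is $V_e=V_s\cap V_t$, and $|V_e|$ is the \emph{order} of~$e$. If $e$ is directed from $s$ to $t$, its \emph{cone} $C_e$ consists of the vertices outside $V_e$ that lie in a part on the side of~$t$. If $V_e$ is finite, every end of $G$ lives in exactly one of the two cones at~$e$. The edge \emph{distinguishes} two ends if they live in different cones, and it does so \emph{efficiently} if no set of fewer than $|V_e|$ vertices separates them. The decomposition is \emph{invariant} under a group acting on $G$ if the group acts on the tree with $gV_t=V_{gt}$.

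The next theorem was deduced from the main result of~\cite{CHM}.

\begin{thm}[Hamann, Lehner, Miraftab and R\"uhmann {\cite[Theorem 6.4]{HLMR}}]\label{acc}
Let a group act with finitely many orbits on a connected locally finite graph $G$, and suppose that for some $k$ every two ends of $G$ can be separated by at most $k$ vertices. Then $G$ has an invariant tree-decomposition with finite adhesion sets and finitely many orbits of tree edges, in which every two ends are distinguished efficiently by some edge.
\end{thm}

From now on $F$ is the free group with basis $a_1,\ldots,a_r$, where $r\ge1$. Its Cayley tree $T$ has the directed edges $xe_s=(x,xa_s)$ for $x\in F$ and $s\in[r]$.

Let $G$ be $F$-periodic. As $F$ is torsion-free, it acts freely on $V(G)$. The graph $G$ is quasi-isometric to $T$, so Theorem~\ref{acc} applies to it, and its ends correspond equivariantly to those of~$T$. In particular, every $g\ne1$ fixes exactly two ends of $G$, and two non-trivial elements with one common fixed end have both in common.

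\begin{prop}\label{rose}
After composing the action with an automorphism of $F$, there is a finite set $B\subseteq V(G)$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item The sets $xB$, for $x\in F$, form a tree-decomposition of $G$ over $T$ in which every two ends are distinguished.
\item For every $s$ there is an element $g_s\neq 1$ whose axis in $T$ contains $e_s$ and whose two fixed ends are distinguished efficiently by~$e_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the decomposition from Theorem~\ref{acc}, and contract every tree edge that does not distinguish any two ends efficiently. Let $T_0$ be the resulting tree. Its adhesion sets are finite and non-empty, so no $g\ne1$ stabilises an edge of~$T_0$.

Every end of $G$ orients the edges of $T_0$ towards a node or an end of $T_0$. Hence the edges distinguishing two given ends form a non-trivial path, possibly infinite. Suppose that some $g\ne1$ fixes a node $t$. It leaves invariant the path belonging to its two fixed ends, so it fixes the node of that path nearest to~$t$. Then $g^2$ fixes an edge, a contradiction. Thus $F$ acts freely on $T_0$, and $T_0/F$ is a finite graph.

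There are finitely many orbits of adhesion sets, so every vertex lies in finitely many adhesion sets, and hence in finitely many parts. Therefore the pairs $(v,t)$ with $v\in V_t$ fall into finitely many orbits. Since $F$ acts freely on the nodes, all parts are finite. As $T_0$ is locally finite, every end of $G$ points to an end of $T_0$, and distinct ends point to distinct ends.

Let $e$ be an edge of $T_0$. It distinguishes two ends efficiently, and all edges on the double ray of $T_0$ between these ends have order at least $|V_e|$. The image of this double ray in $T_0/F$ is a connected subgraph of minimum degree at least two. In such a graph, every edge lies on a cycle or on a path joining two disjoint cycles, where loops count as cycles. So it lies on a closed walk that does not backtrack, even cyclically. Lifting such a walk gives an element $g$ whose axis contains $e$ and has no edge of order less than $|V_e|$. The two fixed ends of $g$ point to the two ends of this axis, and some edge of the axis distinguishes them efficiently. Hence $e$ does so too.

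Finally, contract all edges of $T_0$ that lie over a fixed spanning tree of $T_0/F$. This contracts finite subtrees only. The group acts freely and transitively on the nodes of the new tree, without inversions, so this is the Cayley tree for some basis. An automorphism of $F$ identifies that basis with ours.
\end{proof}

We equip every $F$-periodic graph with such a decomposition. Every vertex lies in finitely many parts, and the ends of $G$ correspond to those of~$T$. For $g\ne1$, let $g^+$ and $g^-$ be its attracting and repelling ends. Inverting $g_s$ if necessary, we may assume that $g_s^+$ lives in $C_{e_s}$.

A vertex set \emph{avoids} an end if it misses some cone in which that end lives. Finite sets avoid every end, a ray avoids every end but its own, and a finite union of sets avoiding an end avoids it too.

\begin{lemma}\label{ns}
Let $g\neq1$, let $X$ avoid $g^+$ and let $Y$ avoid $g^-$. Then there is a cone that misses $X$ and contains $g^nY$ for all large~$n$.
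\end{lemma}

\begin{proof}
Choose edges $e,f$ on the axis of $g$, both directed towards $g^+$, with $X\cap C_e=\emptyset$ and $Y\subseteq V_f\cup C_f$. For large $n$, the edge $g^nf$ lies beyond $e$ and its adhesion set misses $V_e$. Then $g^n(V_f\cup C_f)\subseteq C_e$.
\end{proof}

\begin{lemma}\label{track}
Let $s\in[r]$ and $\kappa=|V_{e_s}|$. There are disjoint double rays $R_1,\ldots,R_\kappa$ from $g_s^-$ to $g_s^+$ and a positive power $h$ of $g_s$ that maps each of them to itself.
\end{lemma}

\begin{proof}
Put $S=V_{e_s}$, and let $g$ be a positive power of $g_s$ with $gS\cap S=\emptyset$. Every double ray from $g^-$ to $g^+$ contains an $S$--$gS$ path. So by Proposition~\ref{rose}\,(ii) and Menger's theorem, there are $\kappa$ disjoint $S$--$gS$ paths. Their inner vertices lie strictly between $S$ and $gS$. Hence their translates under the powers of $g$ combine to $\kappa$ disjoint double rays. These are permuted by $g$, so some power of $g$ fixes each of them.
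\end{proof}

We call $(h;R_1,\ldots,R_\kappa)$ the \emph{track} of $e_s$, and $\kappa$ its \emph{width}. An edge $u=xe_s$ receives the translated track, of width $\kappa_u=\kappa$, with $h_u=xhx^{-1}$, double rays $R^u_a=xR_a$ and ends $u^\pm=xg_s^\pm$. Tails towards $u^+$ are \emph{forward}, and tails towards $u^-$ are \emph{backward}.

Every set of $\kappa_u$ vertices that separates $u^-$ from $u^+$ meets each $R^u_a$ exactly once. In particular, $R^u_a$ has a unique vertex $v^u_a$ in $V_u$, and its two halves otherwise lie in the two cones at~$u$.

\section{Bundles of double rays}\label{sec_B}

Fix a track $(h;R_1,\ldots,R_\kappa)$. All our constructions use the following observation.

\begin{lemma}\label{splice}
Let $I\subseteq[\kappa]$. Let $X$ avoid $h^+$ and miss forward tails $R_a[p_a,\infty)$ for $a\in I$. Let $Y$ avoid $h^-$ and miss backward tails $R_a(-\infty,q_a]$ for $a\in I$. Then for all large $n$, the sets $X$ and $h^nY$ and the paths $R_a[p_a,h^nq_a]$, $a\in I$, are pairwise disjoint.
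\end{lemma}

\begin{proof}
For large $n$, the vertex $h^nq_a$ comes after $p_a$. The path between them lies in a tail that misses $X$ and in a tail that misses $h^nY$. Now apply Lemma~\ref{ns}.
\end{proof}

We refer to joining $X$ to $h^nY$ by these paths as \emph{splicing}.

Let $1\le\lambda\le\kappa$, and let $\alpha,\beta\colon[\lambda]\to[\kappa]$ be injections. A \emph{bundle from $\alpha$ to $\beta$} is a sequence $P_1,\ldots,P_\lambda$ of disjoint double rays such that $P_a$ begins with a backward tail of $R_{\alpha(a)}$ and ends with a forward tail of $R_{\beta(a)}$. We write $\alpha\to\beta$ if such a bundle exists. This relation is reflexive, and it is transitive by splicing. Passing to a subfamily or reordering shows that
\begin{equation}\label{restrict}
\alpha\to\beta\quad\text{implies}\quad\alpha\varphi\to\beta\varphi\qquad\text{for every injection }\varphi\colon[k]\to[\lambda].
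\end{equation}

A \emph{rung} between $P_a$ and $P_b$ is a $P_a$--$P_b$ path that meets no other member of the bundle. The \emph{rung graph} of the bundle is the graph on $[\lambda]$ whose edges are the pairs joined by a rung. It is connected because $G$ is.

We think of an injection $\varphi\colon[k]\to V(H)$ as a placement of $k$ numbered pebbles on a graph~$H$. A \emph{move} shifts one pebble along an edge to an unoccupied vertex. Moves are reversible, and in a finite connected graph they can bring the pebbles, in some order, onto any given set of $k$ vertices. Suppose that $\psi$ arises from $\varphi$ by a move in the rung graph of a bundle from $\alpha$ to~$\beta$. Diverting one double ray along the rung shows that
\begin{equation}\label{move}
\alpha\varphi\to\beta\psi .
\end{equation}

\begin{lemma}\label{equiv}
The relation $\to$ is an equivalence relation on the injections $[\lambda]\to[\kappa]$. For every $\lambda$-subset of $[\kappa]$, every equivalence class has a member with this image.
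\end{lemma}

\begin{proof}
Apply \eqref{move} to the bundle $R_1,\ldots,R_\kappa$. It shows that every injection is related in both directions to one with any prescribed image. It remains to prove symmetry. Let $\alpha\to\beta$, and choose a permutation $\pi$ of $[\lambda]$ such that $\beta$ and $\alpha\pi$ are related in both directions. Then $\alpha\to\alpha\pi$, so \eqref{restrict} gives $\alpha\pi\to\alpha\pi^2\to\cdots\to\alpha$. Hence $\beta\to\alpha$.
\end{proof}

We call the equivalence classes the \emph{classes of size $\lambda$}. By \eqref{restrict} and Lemma~\ref{equiv}, the permutations of $[\lambda]$ act on them transitively from the right. So there are at most $\lambda!$ of them.

For a class $c$, let $H_c$ be the union of the rung graphs of all bundles between members of~$c$. This is a connected graph on $[\lambda]$, and every permutation $\pi$ is an isomorphism from $H_{c\pi}$ to~$H_c$.

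\begin{lemma}\label{moves}
Let $\alpha\in c$. If two placements $\varphi,\psi$ of $k$ pebbles on $H_c$ are connected by moves, then $\alpha\varphi$ and $\alpha\psi$ lie in the same class.
\end{lemma}

\begin{proof}
It suffices to consider one move. Its edge is a rung of a bundle from $\alpha'$ to $\beta'$, for some $\alpha',\beta'\in c$. By \eqref{restrict} and \eqref{move} we have $\alpha\varphi\to\alpha'\varphi\to\beta'\psi\to\alpha\psi$.
\end{proof}

The track is \emph{$k$-free} if $k\le\kappa$ and there is only one class of size~$k$. Every track is $1$-free, and by \eqref{restrict} a $k$-free track is $k'$-free for all $k'\le k$.

\section{The number of classes}\label{sec_C}

A \emph{$k$-siding} in a graph $H$ consists of an edge $vz$ and disjoint sets $A,A'\subseteq V(H)\sm\{v,z\}$, each of size at least $k$, such that $A\cup\{v\}$ and $A'\cup\{v\}$ are connected.

\begin{lemma}\label{siding}
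If some $H_c$ has a $k$-siding, then the track is $k$-free.
\end{lemma}

\begin{proof}
Let $\alpha\in c$. By Lemma~\ref{equiv}, every class of size $k$ has a member of the form $\alpha\varphi$. So by Lemma~\ref{moves} it suffices to show that any two placements of $k$ pebbles on $H_c$ are connected by moves.

Choose distinct $x_1,\ldots,x_k\in A$ such that each $x_m$ has a neighbour among $v,x_1,\ldots,x_{m-1}$, and choose $y_1,\ldots,y_k\in A'$ likewise. We may assume that the pebbles occupy $x_1,\ldots,x_k$, and we only have to swap those on $x_m$ and $x_{m+1}$.

Move the pebbles on $x_1,\ldots,x_{m-1}$, in this order, through $v$ to $y_k,\ldots,y_{k-m+2}$. Move the pebble on $x_m$ to $z$ and the one on $x_{m+1}$ to $y_1$. Then move the first of these to $x_{m+1}$ and the second to $x_m$, and return the others in reverse order.
\end{proof}

Graphs without sidings are close to paths or cycles. A sharper statement of this kind is proved in~\cite{Ubi}; we include a proof of what we need.

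\begin{lemma}\label{count}
For every $k$ there is a number $f(k)$ with the following property. Let $H$ and $H_0$ be finite connected graphs of the same order. If $H$ has no $k$-siding and is not a cycle, then at most $f(k)$ bijections $V(H_0)\to V(H)$ map edges to edges.
\end{lemma}

\begin{proof}
We may assume that $H$ has $n\ge20k$ vertices. We first show the following.
\begin{equation}\tag{$*$}
\begin{minipage}[t]{0.85\textwidth}\em
If a path in $H$ has at least $2k$ vertices on each side of its vertex $w$, then $w$ has degree $2$ in $H$.
\end{minipage}
\end{equation}
Write the path as $\ldots x_2x_1wy_1y_2\ldots$, and suppose that $w$ has a third neighbour~$z$. If $z$ is not among $x_1,\ldots,x_k,y_1,\ldots,y_k$, then these vertices and the edge $wz$ form a $k$-siding. Otherwise we may assume $z=x_m$ with $2\le m\le k$. Then $\{x_m,\ldots,x_{m+k-1}\}$, $\{y_1,\ldots,y_k\}$ and the edge $wx_1$ form one. This proves~$(*)$. Since $H$ is not a cycle, it follows that $H$ contains no cycle of length greater than~$4k$.

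Let $U$ be a spanning tree of $H$, and let $w$ have degree at least $3$ in~$U$. We claim that some component of $U-w$ has at least $n-2k$ vertices. Suppose not, and let $z$ be the neighbour of $w$ in a smallest component. If a largest one among the other components has at least $k$ vertices, take it as~$A$. The remaining components contain at least $2k$ vertices, of which at least $k$ lie outside the component of $z$; these form~$A'$. If all components have fewer than $k$ vertices, we can form $A$ and $A'$ greedily from those not containing~$z$. In both cases we obtain a $k$-siding, which proves the claim.

Choose a vertex $v$ such that all components of $U-v$ have at most $n/2$ vertices. By the claim, $v$ has degree $2$ in~$U$. Follow $U$ from $v$ in both directions up to the first vertices whose degree in $U$ is not~$2$. If such a vertex has degree at least $3$, the large component given by the claim contains~$v$. So the path obtained misses at most $4k$ vertices. Deleting $2k$ vertices from each of its ends leaves a path $Q$ that misses at most $8k$ vertices, and by $(*)$ all vertices of $Q$ have degree $2$ in~$H$.

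A cycle meeting $Q$ would contain all of $Q$ and be too long. Hence every edge incident with $Q$ is a bridge. So $H$ has at most $2^{32k^2}$ spanning trees. Each of them has at most $8k$ leaves, and thus at most $(8k)!$ automorphisms. Every bijection as in the statement maps a fixed spanning tree of $H_0$ onto one of these trees. The lemma follows.
\end{proof}

We can now prove the key bound. The tracks in it may belong to different graphs.

\begin{prop}\label{bounded}
Every infinite sequence of tracks has an infinite subsequence, with widths $\kappa_1\le\kappa_2\le\cdots$, for which there is a number $K$ with the following property. For all $i<j$ and every connected graph $H$ on $[\kappa_i]$, the $j$-th track has at most $K$ classes $c$ of size $\kappa_i$ with $H\subseteq H_c$.
\end{prop}

\begin{proof}
For the $j$-th track, let $k_j$ be the largest $k$ for which it is $k$-free. Let $\mu_j$ be the largest size of a class $c$ for which $H_c$ is a cycle, or $0$ if there is none. Pass to a subsequence along which each of $\kappa_j$, $k_j$ and $\mu_j$ is constant or strictly increasing. Let $N$ be a positive integer exceeding those that are constant, and put $K=\max\{N!,f(N),2\}$.

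Let $\lambda$ be one of the widths, and let $j$ be so large that all the increasing parameters exceed~$\lambda$. Let $H$ be a connected graph on $[\lambda]$. We show that the $j$-th track has at most $K$ classes $c$ with $H\subseteq H_c$. Thinning out the sequence once more then completes the proof.

If $\lambda\le N$, there are at most $N!$ classes of size~$\lambda$. If the $k_j$ increase, there is just one. So assume that $\lambda>N$ and that the track is not $N$-free. Fix a class $c_0$ of size $\lambda$, let $\Pi$ be its stabiliser, and let $M$ be the set of permutations of $[\lambda]$ that map the edges of $H$ to edges of $H_{c_0}$. We have $H\subseteq H_{c_0\pi}$ if and only if $\pi\in M$. So the number of classes to be counted is $|M|/|\Pi|$.

By Lemma~\ref{siding}, the graph $H_{c_0}$ has no $N$-siding. If it is not a cycle, then $|M|\le f(N)$ by Lemma~\ref{count}.

If it is a cycle, then $|M|\le2\lambda$, since $H$ is connected. Moreover $\mu_j\ge\lambda>N$, so the $\mu_j$ increase and $\mu_j>\lambda$. On a cycle with $\mu_j$ vertices, $\lambda$ pebbles can be permuted cyclically by moves. By Lemma~\ref{moves}, some class of size $\lambda$ therefore has a stabiliser of order at least~$\lambda$. All these stabilisers are conjugate, so $|M|/|\Pi|\le2$.
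\end{proof}

\section{Models of parts}\label{sec_P}

Let $G$ and $G'$ be $F$-periodic graphs, with decompositions and tracks as in Section~\ref{sec_TD}. We mark the objects belonging to $G'$ by a prime, and we assume that $\kappa_u\le\kappa'_u$ for every edge $u$ of~$T$. A \emph{class for $u$} is a class of size $\kappa_u$ of the track of $u$ in~$G'$. As sets of injections, these classes depend only on the orbit of~$u$.

A \emph{plug} at a node $t$ of $T$ consists of the following:
\begin{enumerate}[(P1)]
\item a model $(X_v)$ of $G[tB]$ in $G'$ with finite branch sets;
\item for every edge $u$ at $t$, an injection $\alpha_u\colon[\kappa_u]\to[\kappa'_u]$;
\item for every such $u$ and every $a\in[\kappa_u]$, a tail of $R'^{\,u}_{\alpha_u(a)}$ whose first vertex has a neighbour in $X_{v^u_a}$. This tail is forward if $u$ is directed away from $t$, and backward otherwise.
\end{enumerate}
We require the tails to be disjoint from each other and from the branch sets. Tails belonging to different edges at $t$ lie in different ends of~$G'$.

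The plug \emph{realises} an assignment $c$ of classes to edges if $\alpha_u\in c(u)$ for all $u$ at~$t$. Translating by $x\in F$ in both graphs turns a plug at $t$ into a plug at $xt$ with the same injections.

\begin{lemma}\label{glue}
Let $c$ assign a class to every edge of $T$. If every node has a plug realising $c$, then $G$ has a model in $G'$ with finite branch sets.
\end{lemma}

\begin{proof}
In a plug, we can replace $\alpha_u$ by any other member of its class: splice a suitable bundle onto the tails belonging to~$u$. Lemma~\ref{splice} applies because the rest of the plug avoids the end of these tails. So we may choose plugs $M_t$ such that, for every edge $u$, the plugs at its two end nodes use the same injection~$\alpha_u$.

We exhaust $T$ by finite subtrees, starting with the node $1$ and adding one node at a time. For each node $t$ we choose an element $y_t\in F$ and use the image $y_tM_t$ of the plug in $G'$, where $y_1=1$. At every stage we have:
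\begin{itemize}
\item a model, with finite branch sets, of the union of the graphs $G[tB]$ over the current subtree;
\item for every edge $u$ leaving the subtree at a node $t$, the tails of $y_tM_t$ belonging to $u$, attached as in (P3).
\end{itemize}
All these branch sets and tails are disjoint, and tails belonging to different edges lie in different ends.

Suppose that we add a node $t'$ along an edge $u$ directed from $t$ to $t'$; the other direction is symmetric. Let $X$ be the union of the current branch sets and of the current tails not belonging to~$u$. Let $Y$ be the union of the branch sets of $y_tM_{t'}$ and of its tails not belonging to~$u$. The omitted tails are, respectively, forward and backward tails of the same double rays $y_tR'^{\,u}_{\alpha_u(a)}$. The set $X$ avoids the forward end of these double rays, and $Y$ avoids their backward end.

Splice $X$ and $Y$. This means putting $y_{t'}=y_t(h'_u)^n$ for a large $n$. For each $a$, the $a$-th connecting path joins the old and the new branch set of $v^u_a$, and we merge the three. As $V_u$ is exactly the set of vertices that $t'B$ shares with the earlier parts, we obtain a model of the enlarged union. By Lemma~\ref{ns}, some cone contains the new tails and misses the remaining old ones, so their ends are distinct.

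Every vertex of $G$ lies in finitely many parts, so its branch set changes only finitely often. The final branch sets form the desired model.
\end{proof}

If few classes are involved, it is enough to find plugs near one node. For $m\in\mathbb N$, let $E_m$ be the set of edges of $T$ incident with a node at distance at most $m$ from~$1$.

\begin{lemma}\label{local}
For each $s\in[r]$, let $\Acal_s$ be a set of at most $K$ classes for $e_s$, and put $m=2rK$. Let $c$ assign to every edge $xe_s\in E_m$ a class from $\Acal_s$. If every node at distance at most $m$ from $1$ has a plug realising $c$, then $G$ has a model in $G'$ with finite branch sets.
\end{lemma}

\begin{proof}
For $z=a_s^{\pm1}$ put $A_z^0=\Acal_s$. Let $A_z^{n+1}$ be the set of those $\gamma\in A_z^0$ for which some plug at $1$ realises $\gamma$ on the edge between $z^{-1}$ and $1$ and, for each of the other neighbours $y$ of $1$, a class from $A_y^n$ on the edge between $1$ and~$y$.

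By induction, $A_z^{n+1}\subseteq A_z^n$. The sizes of the sets $A^0_z$ sum to at most $m$, and once a step changes none of the sets, no later step does. Hence $A_z^{m+1}=A_z^m$ for all~$z$.

Suppose that $x$ and $xz$ have distances $d-1$ and $d\le m+1$ from~$1$. Then $c$ assigns a class from $A_z^{m+1-d}$ to the edge between them. This follows by downward induction on $d$, translating the plug at $xz$ to~$1$. In particular, the plug at $1$ realises a class from $A_z^m$ on the edge to each neighbour~$z$.

Starting from this plug, we now choose classes and plugs outwards. Whenever the edge from $x$ to $xz$ has received a class from $A_z^m=A_z^{m+1}$, there is a plug at $xz$ that realises this class, and that realises a class from $A_y^m$ on every further edge from $xz$ to $xzy$. This gives an assignment as in Lemma~\ref{glue}.
\end{proof}

\section{Periodic graphs}\label{sec_M}

\begin{proof}[Proof of Theorem~\ref{main}]
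Let $F$ be a free subgroup of finite index in $\Gamma$. Then every $G_j$ is $F$-periodic. If $F$ is trivial, the graphs are finite and Theorem~\ref{RS} applies. So let $F$ have rank $r\ge1$, and equip each $G_j$ with a decomposition and tracks as in Section~\ref{sec_TD}. Applying Proposition~\ref{bounded} for each of $e_1,\ldots,e_r$, we may assume that its conclusion holds for all $r$ sequences of tracks, with a common number~$K$. Put $m=2rK$.

\medskip

We associate a finite labelled graph $D$ with each graph $G$ of the sequence. For every $s$, choose a spanning tree $H_s$ of the rung graph of the track of $e_s$, and choose a rung for each of its edges. Let $Z$ be a finite vertex set that contains all parts $tB$ with $t$ at distance at most $m$ from $1$, and contains, for every $xe_s\in E_m$, the translates by $x$ of the rungs chosen for~$s$.

Let $\Omega$ be the finite set of the ends $u^\pm$ with $u\in E_m$. Each $\omega\in\Omega$ is an end of the axis of some $h_u$, and this axis is determined by~$\omega$. On the axis choose an edge of minimum order, directed towards $\omega$, with adhesion set $W_\omega$ and cone $C_\omega$. There are such edges arbitrarily far out, namely translates of~$u$. So we can arrange that the sets $W_\omega\cup C_\omega$ are pairwise disjoint, that they miss $Z$, and that $W_\omega\cup C_\omega$ misses every $R^u_a$ with $u\in E_m$ and $\omega\ne u^\pm$.

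For $u\in E_m$, both $W_{u^-}$ and $W_{u^+}$ have size $\kappa_u$ and separate $u^-$ from $u^+$. So $R^u_a$ meets each of them exactly once. Let $L^u_a$ be its subpath between these two vertices. The rest of $R^u_a$ consists of a tail in $C_{u^-}$ and a tail in $C_{u^+}$.

Let $D$ be the subgraph of $G$ induced by $Z$ and the vertices of all the paths $L^u_a$. It is finite and misses every cone $C_\omega$ with $\omega\in\Omega$. Label each vertex $w$ of $D$ by the set of pairs $(u,\varepsilon)\in E_m\times\{+,-\}$ with $w\in W_{u^\varepsilon}$.

The labels come from a finite set that does not depend on $G$, and we order them by inclusion. Theorem~\ref{RS} yields $i<j$ such that, writing $G=G_i$ and $G'=G_j$, there is a model $(Y_v)$ of $D$ in $D'$ in which
\begin{equation}\label{labels}
Y_w\text{ meets }W'_{u^\varepsilon}\quad\text{whenever }u\in E_m\text{ and }w\in W_{u^\varepsilon}.
\end{equation}

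\medskip

Next we assign a class to each edge $u=xe_s$ in $E_m$. By \eqref{labels}, for every $a\in[\kappa_u]$ there is a path in $D'$ from $W'_{u^-}$ to $W'_{u^+}$ that runs through the branch sets of the vertices of $L^u_a$, in order. Its two end vertices lie on double rays of the track of $u$ in~$G'$. Extend it by the tails of these double rays in $C'_{u^-}$ and $C'_{u^+}$. The tails miss $D'$, so we obtain disjoint double rays $P^u_a$. They form a bundle from some injection $\alpha_u$ to some injection~$\beta_u$. Let $c(u)$ be the common class of $\alpha_u$ and~$\beta_u$.

Let $ab$ be an edge of $H_s$. The translate by $x$ of its rung lies in $D$, joins $L^u_a$ to $L^u_b$, and meets no other $L^u_{a'}$. The union of the branch sets of its vertices is therefore connected, meets $P^u_a$ and $P^u_b$, and misses the other members of the bundle. So it contains a rung between $P^u_a$ and $P^u_b$. Hence $H_s\subseteq H_{c(u)}$. Here $H_s$ is a connected graph depending only on $G$ and $s$. By the choice of $K$, the classes $c(u)$ with $u$ in the orbit of $e_s$ all lie in a set $\Acal_s$ of size at most~$K$.

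\medskip

It remains to find a plug realising $c$ at each node $t$ at distance at most $m$ from~$1$. For an edge $u$ at $t$, the vertex $v^u_a$ divides $L^u_a$ into two halves. Call the half that leads away from $t$ the \emph{outer} one. Apart from $v^u_a$, it lies in the cone at $u$ that points away from~$t$. These cones are disjoint from each other and from~$tB$.

For $v\in tB$, let $X_v$ be the union of $Y_v$ with the branch sets of all vertices on the outer halves starting at~$v$. The sets $X_v$ are finite, connected and disjoint, so they form a model of $G[tB]$. For each outer half, take the corresponding tail of $P^u_a$ outside~$D'$. Its first vertex has a neighbour in $X_{v^u_a}$. Tails for the same edge lie on different double rays of its track. Tails for different edges at $t$ lie in different cones $C'_\omega$, which are disjoint. So we have a plug. Its injection at $u$ is $\beta_u$ or $\alpha_u$, according to the direction of $u$, and thus it realises~$c$.

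By Lemma~\ref{local}, the graph $G_i$ has a model in $G_j$ with finite branch sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
It is well known that every such graph $G$ is $\mathbb Z$-periodic; we recall the reason. Take a finite connected set $S$ such that $G-S$ has exactly two components, both infinite. By quasi-transitivity, $S$ has three disjoint images under automorphisms. Two of these automorphisms act in the same way on the ends, so some automorphism $g$ fixes both ends and satisfies $gS\cap S=\emptyset$. If $C$ is the component of $G-S$ containing $gS$, then $g$ maps $S\cup C$ into~$C$. The finite set $(S\cup C)\sm g(S\cup C)$ is a fundamental domain for $\langle g\rangle$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}

We record a slight strengthening of the main theorem and describe what it leaves open.

\begin{remark}
Theorem~\ref{main} remains true if the vertices carry $\Gamma$-invariant labels from a well-quasi-order and each branch set must contain a vertex with at least as large a label. Add these labels as a second coordinate when applying Theorem~\ref{RS}. The later steps only translate and enlarge branch sets.
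\end{remark}

\begin{remark}
For most groups that are not virtually free, the conclusion that some $G_i$ is a minor of a later $G_j$ holds for a simple reason. A connected, locally finite, quasi-transitive graph with no infinite clique minor is quasi-isometric to a planar graph~\cite{EGL,EG}, and a finitely generated group quasi-isometric to a planar graph is virtually a free product of free and surface groups~\cite{Mac}. For all other finitely generated groups $\Gamma$, every $\Gamma$-periodic graph thus contains every countable graph as a minor. We have not treated the remaining case of free products with a surface factor.
\end{remark}

\begin{remark}\label{rank}
The proof uses that the rank $r$ is fixed, since the number of labels depends on it. Without a bound on $r$, a part may have unboundedly many large adhesion sets, and Theorem~\ref{RS} does not keep the vertices of each of them together. We do not know whether all locally finite quasi-transitive graphs are well-quasi-ordered by minors.
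\end{remark}

{\bf Further related work.}
Our rung graphs and classes are periodic versions of the ray graphs and transition functions that were introduced in~\cite{Ubi} to study ubiquity. The use of pebbles to reroute rays, and the division of ends into flexible, path-like and cycle-like ones, also come from that paper. Pebble motion on graphs goes back to Wilson~\cite{Wil} and to Kornhauser, Miller and Spirakis~\cite{KMS}. What we add is the bound of Proposition~\ref{bounded}, which is uniform in the width, and its use to pass from one finite model to a model of the whole graph.

\begin{thebibliography}{99}
\bibitem{AJKP} S.~Albrechtsen, R.\,W.~Jacobs, P.~Knappe and M.~Pitz, Linked tree-decompositions into finite parts, arXiv:2405.06753.
\bibitem{Ubi} N.~Bowler, C.~Elbracht, J.~Erde, J.\,P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, Ubiquity of graphs with nowhere-linear end structure, \emph{J. Graph Theory} 103 (2023).
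\bibitem{CHM} J.~Carmesin, M.~Hamann and B.~Miraftab, Canonical trees of tree-decompositions, \emph{J. Combin. Theory Ser. B} 152 (2022); arXiv:2002.12030.
\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.
\bibitem{EG} L.~Esperet and U.~Giocanti, Coarse geometry of quasi-transitive graphs beyond planarity, \emph{Electron. J. Combin.} 31 (2024).
\bibitem{EGL} L.~Esperet, U.~Giocanti and C.~Legrand-Duchesne, The structure of quasi-transitive graphs avoiding a minor with applications to the domino problem, \emph{J. Combin. Theory Ser. B} 169 (2024).
\bibitem{Geo} A.~Georgakopoulos, On better-quasi-ordering under graph minors, arXiv:2510.19285.
\bibitem{HLMR} M.~Hamann, F.~Lehner, B.~Miraftab and T.~R\"uhmann, A Stallings type theorem for quasi-transitive graphs, \emph{J. Combin. Theory Ser. B} 157 (2022), 40--69.
\bibitem{KMS} D.~Kornhauser, G.~Miller and P.~Spirakis, Coordinating pebble motion on graphs, the diameter of permutation groups, and applications, \emph{Proc. 25th FOCS} (1984).
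\bibitem{Mac} J.\,P.~MacManus, Accessibility, planar graphs, and quasi-isometries, arXiv:2310.15242.
\bibitem{NW} C.\,St.\,J.\,A.~Nash-Williams, On well-quasi-ordering infinite trees, \emph{Proc. Cambridge Philos. Soc.} 61 (1965).
\bibitem{GM20} N.~Robertson and P.\,D.~Seymour, Graph minors XX. Wagner's conjecture, \emph{J. Combin. Theory Ser. B} 92 (2004).
\bibitem{GM23} N.~Robertson and P.\,D.~Seymour, Graph minors XXIII. Nash-Williams' immersion conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010), 181--205.
\bibitem{Th88} R.~Thomas, A counter-example to `Wagner's conjecture' for infinite graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).
\bibitem{Th89} R.~Thomas, Well-quasi-ordering infinite graphs with forbidden finite planar minor, \emph{Trans. Amer. Math. Soc.} 312 (1989).
\bibitem{Wil} R.\,M.~Wilson, Graph puzzles, homotopy, and the alternating group, \emph{J. Combin. Theory Ser. B} 16 (1974).
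\end{thebibliography}

\end{document}
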